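\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Posted Prices from Unlabeled Samples: How Many Are Enough?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller of $m$ items posts static item prices to buyers with independent XOS valuations. The seller has only a pool of $k$ samples from each buyer's distribution, which reveals neither who produced a sample nor the order of arrival. For one item, Ezra showed that such a pool supports a constant competitive ratio. For many items, Rubinstein and Singla showed that $O(\log\log m)$ samples give a ratio close to $\frac12$ if the samples are labeled and the order is known.

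We prove that with an unlabeled pool the optimal competitive ratio is
\[
\Theta\!\left(\frac{\log(k\log m)}{\log(km)}\right)
\]
for all $k$ and $m$. Thus polynomially many samples are necessary and sufficient for a constant ratio. We also show that, when samples are plentiful, the optimal ratio tends to exactly $\frac13$ as $m$ grows. No number of samples recovers the ratio $\frac12$ that is attainable with known distributions. Both impossibility results hold even for labeled samples, as long as the order is unknown.
\end{abstract}

\section{Introduction}

In a prophet inequality, independent rewards are revealed one at a time, and an online choice is compared with the best choice in hindsight. With one item, a fixed threshold earns half of the optimum \cite{KS77,SC84}. Feldman, Gravin and Lucier \cite{FGL15} extended this to combinatorial auctions with XOS buyers, a class that includes submodular buyers. One price per item, posted before anyone arrives, earns half of the optimal welfare in every arrival order.

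These prices are computed from the buyers' distributions. A seller is more likely to have a record of past valuations, often with the identities removed. Following Azar, Kleinberg and Weinberg \cite{AKW14}, much work has asked what can be done with samples alone.

For one item, very little information is needed. Rubinstein, Wang and Weinberg \cite{RWW20} obtain the ratio $\frac12$ from one sample per buyer. Ezra \cite{Ezra24} studied an unlabeled pool with $k$ samples per buyer. For large $k$, he showed that $\frac12$ is out of reach, while a static threshold still earns about $0.433$. Neither threshold uses the arrival order.

For many items, the picture has looked equally good. D\"utting, Kesselheim, Lucier, Reiffenh\"auser and Singla \cite{DKLRS24} obtained prices with ratio $\frac12-\epsilon$ from polynomially many samples. Rubinstein and Singla \cite{RS26} recently reduced the number to $O(\log\log m)$. Both results tune the prices by simulating the market, so they use labeled samples and a known order. This raises our question:
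\emph{How good can item prices be when the seller has only an anonymous pool of samples, and how large must the pool be?}

\subsection{Our Results and Techniques}

We answer the question up to a constant factor for every size of the pool.

\paragraph{Main Result 1 (Sections~\ref{sec:hard} and~\ref{sec:rule}):}
\textit{For XOS buyers, the optimal competitive ratio of static item prices computed from $k$ unlabeled samples per buyer is $\Theta(\log(k\log m)/\log(km))$.}

\medskip
One sample gives $\Theta(\log\log m/\log m)$, and a constant ratio requires $k=m^{\Omega(1)}$. The impossibility holds even if samples carry the buyers' names, provided that the order is unknown. Compared with \cite{RS26}, hiding the order increases the sample complexity doubly exponentially.

The hardness proof uses the order to send a message that the seller cannot read. Early single-item buyers remove a tiny random fraction of the items outside a secret set. An XOS buyer then chooses among many nearly tied clauses, and this slight scarcity tips her toward the clause on the secret set. She takes its cheap items, which are the items that a rare and very valuable buyer wants later. The seller could try to lure her to another clause. We show that any price vector can favor only a few clauses, and her random list of clauses almost never contains one of them.

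The matching rule forms artificial markets from the pool. If an item's contribution to these markets comes from frequent events, it can be estimated. If it comes from rare events, a wide range of prices works for the item, and a random price has a fair chance of falling in that range.

\paragraph{Main Result 2 (Section~\ref{sec:limit}):}
\textit{The ratio $\frac13-\epsilon$ is attainable with $O(m^2/\epsilon^{10})$ unlabeled samples per buyer. For large $m$, no number of samples gives $\frac13+\epsilon$, even with labels, if the order is unknown.}

\medskip
The constant has a simple explanation. The order can direct a buyer to almost any chosen item that has a moderate price. To protect an item for a buyer who never appears in the samples, the seller must therefore price it out of the ordinary market. Doing so with probability $x$ leaves a guarantee of $(1-x)/2$ on the ordinary market, and the two guarantees meet at $x=\frac13$.

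Our results concern static anonymous item prices, with arbitrary randomization and no limit on computation. They leave open the case of submodular buyers and the case of prices that react to past sales.

\subsection{Related Work}

The closest work is \cite{Ezra24}, whose information model we adopt, and \cite{DKLRS24,RS26}, whose class of mechanisms we study. The prices of \cite{FGL15} work in every order and can be estimated from samples, but only with an additive error. Our results show that this cannot be turned into a multiplicative guarantee of $\frac12-\epsilon$. We are not aware of an earlier lower bound that grows with $m$ on the number of samples needed for constant-competitive item prices with XOS buyers.

Algorithms that are not restricted to prices need fewer samples. One labeled sample gives a constant ratio for XOS buyers \cite{DKLRS24} and for subadditive buyers \cite{CD26}, and the ratio $\frac12$ for matroids \cite{ABH26}. The value of knowing the order was studied in \cite{EFGT23}, for known distributions and against the best online algorithm.

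Several of our ingredients are standard. We use the utility-plus-revenue argument of \cite{FGL15}, the largest-sample threshold of \cite{RWW20}, and a random uniform price as in \cite{BBM08}. A reward too rare to be sampled also drives the hardness result of \cite{Ezra24}. We hide a secret behind random hyperplanes as in Blakley's secret sharing scheme \cite{Bla79}.

\section{Preliminaries}

There is a set $M$ of $m\ge4$ items, and there are $n$ buyers. Logarithms are in base $2$. A valuation $v$ is \emph{XOS} if it is the maximum of finitely many nonnegative additive functions, called \emph{clauses}. A clause $a$ \emph{supports} a set $S$ if $a(S)=v(S)$. Buyer $i$ independently draws an XOS valuation $v_i\sim F_i$, where $\E[v_i(M)]<\infty$. An \emph{instance} consists of the distributions and an arrival order that is fixed in advance. We write $\opt$ for the expected welfare of the best allocation in hindsight.

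The seller posts one vector $p\in[0,\infty]^M$. Each buyer takes an inclusion-minimal set of unsold items that maximizes her value minus the price. In particular, she buys nothing if her best utility is zero. Remaining ties are broken without knowledge of later valuations. The \emph{surplus} of a clause $a$ is $\sum_j(a_j-p_j)^+$, summed over the unsold items. If one clause has strictly the largest surplus, the buyer takes exactly the unsold items with $a_j>p_j$.

The \emph{pool} is a multiset of $kn$ valuations, consisting of $k$ independent samples from each $F_i$. A \emph{pricing rule} is a randomized map from pools to price vectors. We define
\[
\alpha_k(m)=\sup_{\text{rules}}\ \inf_{\text{instances}}\ \frac{\E[\text{welfare}]}{\opt},
\]
where the expectation is over the pool, the rule and the real valuations. We define $\alpha_k^{\lab}(m)$ in the same way for rules that also see which buyer produced each sample, but not the order. Clearly $\alpha_k(m)\le\alpha_k^{\lab}(m)$.

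\paragraph{Probabilistic tools.}
We use two published results.

\begin{theorem}[Hoeffding \cite{Hoe63}]
The average of $m$ independent variables in $[0,b]$ exceeds its mean by $x>0$ or more with probability at most $e^{-2mx^2/b^2}$. The same bound holds for the lower tail.
\end{theorem}

The \emph{maximal correlation} of a pair $(X,X')$ is the supremum of $\E[\phi(X)\psi(X')]$ over functions of mean zero and variance one.

\begin{theorem}[Witsenhausen \cite{Wit75}]\label{thm:wit}
If finitely many pairs $(X_s,X'_s)$ are independent and each has maximal correlation at most $c$, then so does the pair of vectors $((X_s)_s,(X'_s)_s)$.
\end{theorem}

For functions on $M$, let $\ip{f}{g}=\frac1m\sum_jf(j)g(j)$ and $\bar f=\ip{f}{1}$. The \emph{density} of $A\subseteq M$ is $|A|/m$. The next lemma is a standard form of Bessel's inequality.

\begin{lemma}\label{lem:few}
Let $\theta>0$ and $\eta\in[0,1]$. Suppose that each set $A_z$ in a family has density within $\theta^2/6$ of $\eta$, and that each intersection $A_z\cap A_{z'}$ with $z\ne z'$ has density within $\theta^2/6$ of $\eta^2$. Then for every $f:M\to[0,1]$, fewer than $2/\theta^2$ indices $z$ satisfy $|\ip{f}{\one_{A_z}}-\eta\bar f|>\theta$.
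\end{lemma}

\begin{proof}
Let $g_z=\one_{A_z}-\eta$. Then $\ip{g_z}{g_z}\le1$, and $|\ip{g_z}{g_{z'}}|\le\theta^2/2$ for $z\ne z'$. Suppose that $t\ge1$ indices satisfy the inequality, and sum their functions $g_z$ with the appropriate signs. Cauchy--Schwarz gives $t\theta<\ip{f}{\sum\pm g_z}\le\sqrt{t+t^2\theta^2/2}$. Hence $t<2/\theta^2$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

In this section we prove the impossibility part of Main Result 1.

\begin{theorem}\label{thm:hard}
For all $k\ge1$ and $m\ge4$, we have $\alpha_k^{\lab}(m)=O\bigl(\log(k\log m)/\log(km)\bigr)$.
\end{theorem}

Let $N=\lfloor\log m/(48\log(k\log m))\rfloor$. If $N<4$, then $\log(k\log m)/\log(km)$ is bounded below by a positive constant, and there is nothing to prove. So assume $N\ge4$. Then $k\le m$, and it suffices to show that $\alpha_k^{\lab}(m)\le28/N$. Set
\[
\Lambda=2kN^2,\qquad y_\ell=\Lambda^\ell\quad(1\le\ell\le N),\qquad Y=y_N .
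\]
Since $\Lambda\le(k\log m)^3$, we have $m\ge Y^{16}$. We also have $Y\ge2^{20}$, $k\le Y^{1/4}$, $\sum_\ell y_\ell\le2Y$ and $\sum_\ell1/y_\ell\le2/\Lambda$. Choose a prime $Q\in[Y^8,2Y^8]$ and let $\mathcal Z=\mathbb F_Q^{k+1}$. Then $\ln|\mathcal Z|\le18k\ln Y\le Y$.

\begin{lemma}\label{lem:sets}
We can choose disjoint sets $A_{z,1},\dots,A_{z,N}\subseteq M$ for every $z\in\mathcal Z$ so that the following holds. Each $A_{z,\ell}$ has density within $Y^{-7}$ of $1/y_\ell$. For $z\ne z'$, each $A_{z,\ell}\cap A_{z',\ell'}$ has density within $Y^{-7}$ of $1/(y_\ell y_{\ell'})$.
\end{lemma}

\begin{proof}
Independently for each $z$ and $j$, put $j$ in $A_{z,\ell}$ with probability $1/y_\ell$, and in none of these sets with the remaining probability. There are at most $2|\mathcal Z|^2N^2\le e^{3Y}$ conditions. By Hoeffding's inequality, each fails with probability at most $2e^{-2m/Y^{14}}\le2e^{-2Y^2}$. A union bound completes the proof.
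\end{proof}

Fix such sets and let $A_z=\bigcup_\ell A_{z,\ell}$. Let $a^z$ be the clause with value $y_\ell$ on each item of $A_{z,\ell}$, and zero outside $A_z$. Note that $a^z(M)\le2Nm$.

\paragraph{The instances.}
For a secret $z^*\in\mathcal Z$, the instance $I(z^*)$ has the following buyers.
\begin{itemize}
\item Each item $j$ has a \emph{local buyer}, who wants only $j$. Her value is $Y$ with probability $1/Y$, and zero otherwise.
\item The \emph{selector} draws $c\in\mathcal Z$ uniformly and sets $H=\{z:c\cdot z=c\cdot z^*\}$. Her valuation is $\max_{z\in H}a^z$.
\item The \emph{hidden buyer} has the zero valuation with probability $1-1/(kN)$. Otherwise she is additive, with value $y_{\ell+1}/2$ for each item of $A_{z^*,\ell}$, for $\ell<N$, and zero for all other items.
\end{itemize}
The local buyers of the items outside $A_{z^*}$ arrive first. They are followed by the selector, the hidden buyer, and the other local buyers.

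For $\ell<N$, the hidden buyer's expected value for an item of $A_{z^*,\ell}$ is $Ny_\ell$. Giving her all the items shows that
\begin{equation}\label{eq:opt}
\opt\ge Nm\,(N-1-2Y^{-6})\ge N^2m/2 .
\end{equation}

\paragraph{Marked vectors.}
Given prices $p$, define
\[
f_\ell(j)=(1-p_j/y_\ell)^+,\qquad \sigma=\sum_{\ell=1}^N\bar f_\ell .
\]
Thus $0\le f_1\le\dots\le f_N\le1$. Call $z$ \emph{unmarked} if
\begin{equation}\label{eq:unmarked}
\bigl|\ip{f_{\ell'}}{\one_{A_{z,\ell}}}-\bar f_{\ell'}/y_\ell\bigr|\le Y^{-3}\qquad\text{for all }\ell,\ell',
\end{equation}
and \emph{marked} otherwise. Applying Lemma~\ref{lem:few} to each pair $(\ell,\ell')$ shows that at most $2N^2Y^6\le Y^7$ vectors are marked.

We first show that the seller is unlikely to mark any clause of the real selector.

\begin{lemma}\label{lem:secret}
Draw $z^*$ uniformly and apply any pricing rule to labeled samples from $I(z^*)$. With probability at least $1-3/N$, the real selector's set $H$ contains no marked vector.
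\end{lemma}

\begin{proof}
With probability at least $1-1/N$, all samples of the hidden buyer are zero. This event is independent of $z^*$, and we condition on it. The labeled samples are then determined by the samples of the local buyers, which are independent of $z^*$, and by $k$ pairs $(c,c\cdot z^*)$.

Given this information, $z^*$ is independent of $p$ and is uniform on the solutions of $k$ linear equations in $k+1$ unknowns. There are at least $Q$ solutions. So $z^*$ is marked with probability at most $Y^7/Q\le1/N$.

The real selector's vector $c$ is independent of $(z^*,p)$, so each $z\ne z^*$ belongs to $H$ with probability $1/Q$. Hence $H$ contains a marked vector other than $z^*$ with probability at most $Y^7/Q\le1/N$.
\end{proof}

Next we show that the early purchases steer the selector to the secret clause.

\begin{lemma}\label{lem:steer}
Fix $z^*$ and prices with $\sigma\ge1$. With probability at least $1-1/N$ over the local buyers, the following holds. If $H$ contains no marked vector, then the selector buys every item $j$ with $p_j<a^{z^*}_j$.
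\end{lemma}

\begin{proof}
Before any sale, the surplus of $a^z$ divided by $m$ is $s(z)=\sum_\ell y_\ell\ip{f_\ell}{\one_{A_{z,\ell}}}$. For unmarked $z$, inequality~\eqref{eq:unmarked} gives
\begin{equation}\label{eq:tie}
|s(z)-\sigma|\le2Y^{-2}.
\end{equation}
No item of $A_{z^*}$ is sold before the selector arrives, so $a^{z^*}$ keeps all of its surplus.

Now fix an unmarked $z\ne z^*$. By Lemma~\ref{lem:sets}, the part of $s(z)$ that comes from items in $A_{z^*}$ is at most
\[
\sum_{\ell,\ell'}y_\ell\Bigl(\frac1{y_\ell y_{\ell'}}+Y^{-7}\Bigr)\le\frac{2N}{\Lambda}+2NY^{-6}\le\frac13 .
\]
Every other item that contributes to $s(z)$ has a price below $Y$. Its local buyer comes early and takes it with probability $1/Y$, independently of other items. Let $D(z)$ be the resulting decrease in $s(z)$. It is an average of $m$ independent variables in $[0,Y]$, and
\[
\E[D(z)]\ge\frac{1-2Y^{-2}-1/3}{Y}\ge\frac1{2Y}.
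\]
By Hoeffding's inequality, $D(z)<1/(4Y)$ with probability at most $e^{-m/(8Y^4)}$. Since $|\mathcal Z|\le e^Y$ and $m\ge Y^{16}$, with probability at least $1-1/N$ we have $D(z)\ge1/(4Y)$ for every unmarked $z\ne z^*$.

Suppose that this holds and that $H$ contains no marked vector. As $1/(4Y)>4Y^{-2}$, inequality~\eqref{eq:tie} shows that $a^{z^*}$ has strictly the largest surplus among the selector's clauses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix a pricing rule and draw $z^*$ uniformly. Call the outcome \emph{good} if $H$ contains no marked vector and, in case $\sigma\ge1$, the selector buys every item with $p_j<a^{z^*}_j$. By Lemmas~\ref{lem:secret} and~\ref{lem:steer}, this has probability at least $1-4/N$.

Condition on everything that happens before the hidden buyer arrives, and let $G$ be her expected value for what she buys. Always $G\le Na^{z^*}(M)\le2N^2m$. We claim that $G\le3Nm$ on a good outcome. Note that $z^*\in H$ is then unmarked. She buys an item $j\in A_{z^*,\ell}$ only if $p_j<y_{\ell+1}/2$, which implies $f_{\ell+1}(j)>1/2$.

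\emph{Case 1: $\sigma<1$.} By~\eqref{eq:unmarked},
\[
G\le2Nm\sum_{\ell<N}y_\ell\ip{f_{\ell+1}}{\one_{A_{z^*,\ell}}}\le2Nm\,(\sigma+2Y^{-2})\le3Nm .
\]

\emph{Case 2: $\sigma\ge1$.} Every unsold $j\in A_{z^*,\ell}$ has $p_j\ge y_\ell$, so $f_\ell(j)=0$. By~\eqref{eq:unmarked}, the sum telescopes up to a small error:
\[
G\le2Nm\sum_{\ell<N}y_\ell\ip{f_{\ell+1}-f_\ell}{\one_{A_{z^*,\ell}}}\le2Nm\,(\bar f_N-\bar f_1+4Y^{-2})\le3Nm .
\]

Hence $\E[G]\le3Nm+(4/N)\cdot2N^2m=11Nm$. The selector contributes at most $2Nm$, and the local buyers contribute at most $m$ in expectation. So for some $z^*$ the expected welfare is at most $14Nm$. By~\eqref{eq:opt}, the ratio on $I(z^*)$ is at most $28/N$.
\end{proof}

\section{A Matching Pricing Rule}\label{sec:rule}

We now show that Theorem~\ref{thm:hard} is tight, even without labels.

\begin{theorem}\label{thm:rule}
For all $k\ge1$ and $m\ge4$, we have $\alpha_k(m)=\Omega\bigl(\log(k\log m)/\log(km)\bigr)$.
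\end{theorem}

An unlabeled pool cannot be split into valuation profiles, so we split it at random. The construction has an integer parameter $1\le r\le k$. We use $r=1$ here and a larger $r$ in Section~\ref{sec:limit}.

There are $\lfloor k/r\rfloor$ \emph{groups}. Each sample independently joins one group or none, and it joins each particular group with probability $r/k$. For each group, take $r$ copies of every item. Compute a welfare-maximizing allocation in which no member receives two copies of the same item, and choose a supporting clause for each member's bundle. We fix a measurable way of making these choices that depends only on the multiset of valuations. The \emph{contribution} of a copy is its value in its owner's supporting clause, or zero if it has no owner.

Let $W_j$ be the contribution of a uniformly random copy of $j$ in one group. Define
\[
\mu_j=\E[W_j],\qquad B=\sum_j\mu_j,\qquad G_j(x)=\min\{x,\ \E[(W_j-x)^+]\}.
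\]
Note that $G_j(x)\ge\min\{x,\mu_j-x\}$. Let $\tau$ be the largest value $v(M)$ in the first group, or zero if that group is empty. A group has expected welfare $rB$, so $\E[\tau]\le rB$. In the analysis, we index the samples by \emph{slots} $(i,l)$, where $i$ is a buyer and $1\le l\le k$.

\begin{lemma}\label{lem:bench}
$B\ge\bigl(1-\frac1{2\sqrt r}\bigr)\opt$.
\end{lemma}

\begin{proof}
The number $n_i$ of samples of buyer $i$ in a group is binomial with parameters $k$ and $r/k$, independently of the valuations. For each $l\le r$, take the $l$-th sample in the group of every buyer with $n_i\ge l$. Complete these to a profile using fresh valuations. Give the group members their bundles in the optimum of that profile, using the $l$-th copies of the items. This gives $rB\ge\E[\min\{n_1,r\}]\cdot\opt$. Finally, $\E[(r-n_1)^+]=\frac12\E|n_1-r|\le\sqrt r/2$.
\end{proof}

\begin{lemma}\label{lem:welfare}
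Fix finite prices $p$ and any order, and let $s_j$ be the probability that $j$ is sold. The expected welfare is at least
\[
\sum_j\Bigl(s_jp_j+(1-s_j)\,\E[(W_j-p_j)^+]\Bigr)\ \ge\ \sum_jG_j(p_j).
\]
\end{lemma}

\begin{proof}
The expected revenue is $\sum_js_jp_j$. To bound the utility of buyer $i$, form an imaginary group as follows. A uniformly random slot of $i$ is present and holds her real valuation. Every other slot is independently present with probability $r/k$ and holds a fresh valuation. Let $O_i$ and $a^i$ be her bundle and supporting clause in this group. Summing over all slots,
\[
\sum_i\E\bigl[\one\{j\in O_i\}(a^i_j-p_j)^+\bigr]
=\frac1k\cdot\frac kr\cdot\E\Bigl[\sum_{\text{copies of }j}(\text{contribution}-p_j)^+\Bigr]
=\E[(W_j-p_j)^+].
\]
Buyer $i$ could buy the unsold items $j\in O_i$ with $a^i_j>p_j$. The set of items that are unsold when she arrives is independent of $(O_i,a^i)$, and it contains $j$ with probability at least $1-s_j$. The total expected utility is therefore at least $\sum_j(1-s_j)\E[(W_j-p_j)^+]$.
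\end{proof}

The groups are dependent, but only weakly.

\begin{lemma}\label{lem:var}
Let $X$ be a function of a group with finite variance. The average of $X$ over all groups has variance at most $(4r/k)\Var(X)$.
\end{lemma}

\begin{proof}
This is trivial if $k<2r$, so let $\pi=r/k\le\frac12$. Fix two groups. For a slot, let $U$ be its valuation if it joins the first group, and $\bot$ otherwise. Define $U'$ likewise for the second group.

Let $\phi(U)$ and $\psi(U')$ have mean zero, and put $a=\phi(\bot)$ and $b=\psi(\bot)$. The variables $\phi(U)-a$ and $\psi(U')-b$ are never both nonzero, so $\E[\phi(U)\psi(U')]=-ab$. The first of them has mean $-a$ and vanishes outside an event of probability $\pi$. By Cauchy--Schwarz, $\Var(\phi(U))\ge a^2(1/\pi-1)$, and similarly for $\psi$. So $(U,U')$ has maximal correlation at most $\pi/(1-\pi)\le2\pi$.

By Theorem~\ref{thm:wit}, the values of $X$ on two groups have covariance at most $2\pi\Var(X)$. There are at least $1/(2\pi)$ groups, so the average has variance at most $4\pi\Var(X)$.
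\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
Take $r=1$, and set
\[
R=\max\bigl\{k/128,\ (\log m)^{1/4}\bigr\},\qquad \rho=\frac{\log(2R)}{\log(320mR)} .
\]
Then $\rho\le1$ and $\rho=\Omega(\log(k\log m)/\log(km))$. The rule picks one of four price vectors uniformly at random.
\begin{enumerate}
\item[(P1)] The price of $j$ is its average contribution over the $k$ groups, divided by $16$.
\item[(P2)] The price of $j$ is its contribution in the first group, divided by $2R$.
\item[(P3)] Every price is $\tau$.
\item[(P4)] Every price is $2^t\tau$, for one uniformly random integer $t$ with $1/(160m)\le2^t\le R$.
\end{enumerate}
Let $V_1,\dots,V_4$ be their expected welfares. Call $j$ \emph{rare} if $\E[W_j\one\{W_j>R\mu_j\}]\ge\mu_j/2$, and \emph{common} otherwise. We prove two claims:
\begin{enumerate}
\item $V_1+V_2\ge\frac{\rho}{128}\sum_{j\text{ common}}\mu_j$.
\item $V_3+V_4\ge\frac{\rho}{40}\bigl(\sum_{j\text{ rare}}\mu_j-B/4\bigr)^+$.
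\end{enumerate}
Together they give $V_1+\dots+V_4\ge\frac{\rho}{128}\cdot\frac{3B}4$. Since $B\ge\opt/2$ by Lemma~\ref{lem:bench}, the theorem follows.

\paragraph{Proof of Claim 1.}
Fix a common item $j$. Let $X=W_j\one\{W_j\le R\mu_j\}$ and $\nu=\E[X]>\mu_j/2$.

Suppose first that $R=k/128$. We have $\Var(X)\le R\mu_j\nu\le2R\nu^2$. By Lemma~\ref{lem:var}, the average of $X$ over the groups has variance at most $\nu^2/16$. By Chebyshev's inequality, it is at least $\nu/2\ge\mu_j/4$ with probability at least $3/4$. By Markov's inequality, the average of $W_j$ is at most $8\mu_j$ with probability at least $7/8$. So under (P1) we have $p_j\in[\mu_j/64,\mu_j/2]$ with probability at least $5/8$, and $\E[G_j(p_j)]\ge\mu_j/128$.

Otherwise $R=(\log m)^{1/4}$, and $\rho\le2/R^2$. Since $\nu>\mu_j/2$, we have $\Pr[\mu_j/4\le W_j\le R\mu_j]\ge1/(4R)$. On this event, (P2) gives $p_j\in[\mu_j/(8R),\mu_j/2]$. Hence $\E[G_j(p_j)]\ge\mu_j/(32R^2)\ge\rho\mu_j/64$.

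In both cases the claim follows from Lemma~\ref{lem:welfare}.

\paragraph{Proof of Claim 2.}
Let $\zeta$ be a median of $\max_iv_i(M)$. Each buyer has a sample in the first group with probability at least $1-1/e$. Complete these samples to a profile as in Lemma~\ref{lem:bench}, and consider the buyer who attains the maximum. This shows that $\Pr[\tau\ge\zeta]\ge\frac12(1-1/e)>0.3$. Markov's inequality gives $\Pr[\tau>10B]\le0.1$. So with probability at least $1/5$ we have $\zeta\le\tau\le10B$. Fix such a $\tau$, and divide the items into three classes.

The items with $\mu_j<\tau/(40m)$ have total mean contribution at most $B/4$.

Consider the items with $\mu_j\ge2\tau$. Under (P3), nothing is sold when $\max_iv_i(M)\le\tau$, so every $s_j$ is at most $1/2$. In Lemma~\ref{lem:welfare}, each such item contributes at least $(\mu_j-\tau)/2\ge\mu_j/4$.

Finally, consider a rare item with $\tau/(40m)\le\mu_j<2\tau$. For every $x\in[\mu_j/4,R\mu_j/2]$,
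\[
\E[(W_j-x)^+]\ge\tfrac12\E[W_j\one\{W_j>R\mu_j\}]\ge\mu_j/4,
\]
and so $G_j(x)\ge\mu_j/4$. This interval contains at least $\lfloor\log(2R)\rfloor\ge\frac12\log(2R)$ of the possible prices in (P4), of which there are at most $\log(320mR)$. So the item contributes at least $\rho\mu_j/8$ under (P4).

Given this $\tau$, the welfares of (P3) and (P4) thus sum to at least $\frac\rho8(\sum_{j\text{ rare}}\mu_j-B/4)^+$. Multiplying by $1/5$ proves the claim.
\end{proof}

\section{The Competitive Ratio with Many Samples}\label{sec:limit}

In this section we find the exact constant that a large pool provides.

\begin{theorem}\label{thm:third}
If $0<\epsilon<1/6$ and $k\ge8m^2/\epsilon^{10}$, then $\alpha_k(m)\ge\frac13-2\epsilon$.
\end{theorem}

\begin{proof}
Form groups with $r=\lceil\epsilon^{-2}\rceil$. Let $\nu_j(x)=\E[\min\{W_j,x\}]$. Let $\hat\nu_j(x)$ be the average of $\min\{\text{contribution},x\}$ over all copies of $j$ in all groups. With probability $\frac13$, the rule prices every item at $\tau$. With probability $\frac23$, it prices each item $j$ at $\hat\nu_j(\tau)/2$.

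Let $s(x)=\Pr[\max_iv_i(M)>x]$. We first show that $\E[s(\tau)]\le1/r$. For each slot $(i,l)$, consider the event that it joins the first group and its value for $M$ strictly exceeds that of every other member. These events are disjoint. Each has probability at least $(r/k)\Pr[v_i(M)>\tau]$, where $v_i$ is the real valuation. Summing over the slots gives $\sum_i\Pr[v_i(M)>\tau]\le1/r$, as needed.

Next we bound the estimation error. Let $T=rB/\epsilon$, so that $\Pr[\tau>T]\le\epsilon$. Let $\hat P_j(x)$ be the fraction of the copies of $j$, over all groups, whose contribution exceeds $x$. Define
\[
\Delta=\sum_j\int_0^T\bigl|\hat P_j(x)-\Pr[W_j>x]\bigr|\,dx .
\]
Then $\sum_j|\hat\nu_j(x)-\nu_j(x)|\le\Delta$ for all $x\le T$ simultaneously. By Lemma~\ref{lem:var}, $\Var(\hat P_j(x))\le r/k$. Since $r\le2/\epsilon^2$, we get $\E[\Delta]\le mT\sqrt{r/k}\le\epsilon B$.

Fix groups with $\tau\le T$, and apply Lemma~\ref{lem:welfare}. At the uniform price $\tau$, each item is sold with probability at most $s(\tau)$. The welfare is then at least
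\[
(1-s(\tau))\sum_j(\mu_j-\nu_j(\tau))\ \ge\ B-\sum_j\nu_j(\tau)-s(\tau)B .
\]
At the other prices, the welfare is at least
\[
\sum_j\min\Bigl\{\frac{\hat\nu_j(\tau)}2,\ \nu_j(\tau)-\frac{\hat\nu_j(\tau)}2\Bigr\}\ \ge\ \frac12\sum_j\nu_j(\tau)-\frac\Delta2 .
\]
The mixture therefore earns at least $\frac13(B-\Delta-s(\tau)B)$. Taking expectations gives at least $\frac13(1-3\epsilon)B$. By Lemma~\ref{lem:bench}, this is at least $(\frac13-2\epsilon)\opt$.
\end{proof}

The constant cannot be improved. The construction of Section~\ref{sec:hard} does not show this, because enough samples of its selector reveal the secret. In the next construction, the secret affects only the order and the hidden buyer.

\begin{theorem}\label{thm:thirdneg}
For every integer $C\ge4$ there is $m_0$ such that $\alpha_k^{\lab}(m)\le\frac13+\frac5C$ for all $m\ge m_0$ and all $k\ge1$.
\end{theorem}

\begin{proof}
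Set
\[
\eta=\frac1{8C},\qquad\delta=\frac1{C^2},\qquad\theta=\frac1{64C^4},\qquad t=\frac{2C}{\theta^2},\qquad\gamma=\frac1{tC^2}.
\]
Throughout, $m$ is large in terms of $C$ alone. Choose sets $S_z\subseteq M$, one for each item $z$, that satisfy the hypothesis of Lemma~\ref{lem:few} with these $\eta$ and $\theta$. By Hoeffding's inequality, independent random sets of density $\eta$ do so with positive probability. Partition $M$ into $t$ nonempty classes of size at most $2m/t$.

All our instances share the following buyers.
\begin{itemize}
\item Each item has two \emph{ordinary buyers}, who want only that item. The first has value $1$. The second has value $C$ with probability $1/C$, and zero otherwise.
\item Each item has a \emph{local buyer}, who wants only that item. Her value is $2C$ with probability $\delta$, and zero otherwise.
\item Each class has a \emph{selector}. She draws a set $U$ that contains each item independently with probability $\gamma$. For each $z$ in her class, she has a clause with value $2C$ on each item of $(S_z\cap U)\cup\{z\}$, and zero elsewhere.
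\end{itemize}
The local buyers and selectors have total expected value at most $2m/C+2Ct(\gamma m+1)\le5m/C$. All the shared buyers together have expected value at most $4m$. There is also a \emph{hidden buyer}, who always arrives last.

Fix a pricing rule, and call an item \emph{cheap} if its price is at most $C$. Let $\varphi$ be the expected fraction of cheap items when the hidden buyer's valuation is always zero. This number does not depend on the order.

\paragraph{The first instance.}
Let the hidden buyer be zero, and let the buyers of value $1$ arrive first. The ordinary buyers of an item gain at most $1$ in expectation if it is cheap, and nothing otherwise. The optimum is at least $(2-1/C)m$. So the ratio is at most
\begin{equation}\label{eq:first}
\frac{\varphi+5/C}{2-1/C}\le\frac\varphi2+\frac4C .
\end{equation}

\paragraph{The second instance.}
Choose an item $z^*$ uniformly. The hidden buyer wants only $z^*$. She is nonzero with probability $1/(kC)$, and her value is scaled to have expectation $4Cm$. The local buyers of the items outside $S_{z^*}$ arrive first. Next comes the selector of the class of $z^*$, and then everyone else.

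Except with probability $1/C$, the hidden buyer is zero in every sample. In that case the prices $p$ are distributed as in the first instance and are independent of $z^*$. Fix such prices and let $f(j)=(1-p_j/(2C))^+$. Cheap items have $f(j)\ge\frac12$. So if $\bar f<1/C$, then $z^*$ is cheap with probability at most $2/C$.

Suppose now that $\bar f\ge1/C$. Call $z$ \emph{marked} if $|\ip{f}{\one_{S_z}}-\eta\bar f|>\theta$. By Lemma~\ref{lem:few}, the class of $z^*$ contains a marked item with probability at most $(2/\theta^2)(2/t)=2/C$. Assume that it contains none.

For $z$ in this class, let $X_z$ be the sum of $f$ over the items of $S_z\cap U$ that are unsold when the selector arrives. The surplus of her clause for $z$ lies between $2CX_z$ and $2C(X_z+1)$. No item of $S_{z^*}$ has been sold, so
\[
\E[X_{z^*}]\ge\gamma m(\eta\bar f-\theta).
\]
For $z\ne z^*$, the density of $S_z\cap S_{z^*}$ is at most $\eta^2+\theta^2/6\le\eta\bar f/4$. Each item outside $S_{z^*}$ with $f(j)>0$ has been sold with probability $\delta$. Since $\delta\eta\bar f\ge8\theta$,
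\[
\E[X_z]=\gamma m\bigl((1-\delta)\ip{f}{\one_{S_z}}+\delta\ip{f}{\one_{S_z\cap S_{z^*}}}\bigr)
\le\gamma m\bigl(\eta\bar f+\theta-\tfrac34\delta\eta\bar f\bigr)\le\gamma m(\eta\bar f-5\theta).
\]
Each $X_z$ is a sum of $m$ independent variables in $[0,1]$. So all of them are within $\theta\gamma m$ of their means, except with probability $2me^{-2\theta^2\gamma^2m}\le1/C$. Then $X_{z^*}-X_z\ge2\theta\gamma m>1$ for every other $z$ in the class. The selector therefore uses the clause for $z^*$, and if $z^*$ is cheap and still unsold, she buys it.

Adding up the exceptional probabilities, $z^*$ reaches the hidden buyer with probability at most $1-\varphi+6/C$. The optimum is at least $4Cm$, and the other buyers contribute at most $4m$. So for some $z^*$ the ratio is at most
\begin{equation}\label{eq:second}
1-\varphi+\frac7C .
\end{equation}
The smaller of~\eqref{eq:first} and~\eqref{eq:second} is at most their average with weights $\frac23$ and $\frac13$, which is $\frac13+\frac5C$.
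\end{proof}

\end{document}
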